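# Characteristic functions for ergodic tuples with an arbitrary invariant state

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dey and Gohm classified ergodic coisometric row contractions with an invariant *vector* state by an inner multi-analytic function. We extend their theorem to all normal invariant states, of finite or infinite rank. This includes every ergodic coisometric tuple of matrices. The invariant is canonical and needs no reference tuple. For a faithful state, one scalar two-sided inner series suffices. We also give a functional model and show that without an invariant state no Borel classification exists. Finally, we construct a singular noncommutative Clark measure whose function is not inner. Thus the converse of a theorem of Jury and Martin, true in one variable and for rational functions, is false in general.

## 1. Introduction

Hilbert spaces are separable, inner products are linear in the second variable, and $2\le d\le\infty$. A *tuple* is a coisometric row contraction $A=(A_1,\dots,A_d):H^d\to H$, so that $\sum A_iA_i^*=1$. Put
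$$Z(Y)=\sum A_iYA_i^*,\qquad Z_*(\sigma)=\sum A_i^*\sigma A_i .$$
The tuple is *ergodic* if $Z$ fixes only scalars. A trace-class operator $\sigma$ is *invariant* if $Z_*\sigma=\sigma$. An *invariant state* is an invariant density operator $\rho$. One always exists if $\dim H<\infty$, and it is unique if $A$ is ergodic (§3). The *core* of $A$ is the compression of $A$ to the support of $\rho$.

For a word $\alpha$ write $A_\alpha=A_{\alpha_1}\cdots A_{\alpha_n}$ and $A_\alpha^*=(A_\alpha)^*$. Let $\Gamma$ be the Fock space of square-summable series $f=\sum f_\alpha z^\alpha$ in $d$ noncommuting variables, and let $L_if=z_if$. A series $b$ is *inner* if the vectors $z^\alpha b$ are orthonormal. It is *two-sided inner* if the vectors $bz^\alpha$ are orthonormal too. Set
$$\deg b=\sum_\alpha|\alpha|\,|b_\alpha|^2 .$$

An *inner row* is a pair $(b,a)$, with $b\in\Gamma$ and $a:\mathcal E\to\Gamma$, such that $(c,e)\mapsto cb+ae$ is an isometry of $\mathbb C\oplus\mathcal E$ onto a wandering subspace $\mathcal W\perp1$. Wandering means that the spaces $z^\alpha\mathcal W$ are mutually orthogonal. Two rows are *equivalent* if $b=b'$ and $a=a'U$ for a unitary $U$.

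An *NC probability measure* is a function on words of the form $\mu(\alpha)=\langle y,W_\alpha y\rangle$, where $W$ is a row isometry and $\|y\|=1$. These measures form a convex set. The form $\langle\varphi,\varphi'\rangle_\mu=\langle\varphi(W)y,\varphi'(W)y\rangle$ on polynomials depends only on $\mu$, and does so affinely. Following [JM], $\mu$ is *singular* if this form dominates no nonzero positive form that is closable in $\Gamma$. We call $\mu=\mu_b$ the *Clark measure* of $b$ if
$$(1-b)^{-1}=\sum\overline{\mu(\alpha)}\,z^\alpha .$$

### Previous results

- Popescu's characteristic function classifies completely non-coisometric row contractions [P2]; see also [MSa]. It is trivial for coisometric ones. Ball and Vinnikov [BV] reach completely non-unitary row contractions by adding a second, non-analytic invariant.
- Dey and Gohm [DG1, Theorem 6.1] classify ergodic tuples with an invariant vector state $\Omega$ by an inner function $\hat\theta$. The eigenvalues in $A_i^*\Omega=\bar\omega_i\Omega$ are fixed in advance.
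- Dey–Gohm [DG2] and Dey–Gohm–Haria [DGH] extend this to minimal liftings of a *given* row contraction $C$, up to unitaries fixing the space of $C$ pointwise. This does not classify $C$. An ergodic tuple with a faithful invariant state is not a proper lifting of any tuple (Lemma 3), so these theorems give no information about it.
- In finite dimensions, Jury, Martin and Shamovich [JMS] match rational inner functions with tuples carrying a *chosen* cyclic and co-cyclic vector. Martin and Shamovich [MSh] relate rational two-sided inner functions to unital channels. Irreducible matrix tuples are also determined, up to unitary equivalence and a phase, by their full stationary output state; see [GKG].
- Jury and Martin [JM] proved that $\mu_b$ is singular if $b$ is inner. The converse is classical for $d=1$, and is proved for rational $b$ in [JMS].

### New results

A *pair* $(A,x)$ is a tuple with a unit vector $x\in H$. Put $Q=1-xx^*$ and $S_i=QA_i$, and define
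$$Jy=\sum_\alpha\langle x,S_\alpha^*y\rangle z^\alpha,\qquad \Psi(y_1,\dots,y_d)=\sum_i z_i\,Jy_i ,$$
$$\Theta_{A,x}=(b,a),\qquad b=\Psi A^*x,\qquad a=\Psi|_{\ker A}.$$

Suppose $A$ has the invariant state $\rho=\sum\lambda_je_je_j^*$, where $\lambda_j>0$ and $(e_j)$ is an orthonormal basis of the support $F$. Let $x_\rho=\sum\sqrt{\lambda_j}\,e_j\otimes e_j\in H\otimes F$. We define the **characteristic function** of $A$ by
$$\Theta_A=(b_A,a_A):=\Theta_{A\otimes1_F,\;x_\rho}.$$
Equivalently, $A$ acts by left multiplication on the Hilbert–Schmidt operators $F\to H$, and the marked vector is $\rho^{1/2}$. For ergodic $A$, therefore, no choice is involved. By (2) below,
$$(1-b_A)^{-1}=\sum_\alpha\operatorname{tr}(\rho A_\alpha^*)\,z^\alpha .$$

**Theorem A.** *Let $A$ and $B$ be ergodic tuples with invariant states.*

1. *$\Theta_A$ is an inner row, $b_A$ is two-sided inner, and $\deg b_A=\sum_j\lambda_j^{-1}$.*
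2. *The following are equivalent:*
   - *(i) $\Theta_A$ and $\Theta_B$ are equivalent;*
   - *(ii) $A$ and $B$ are unitarily equivalent;*
   - *(iii) there is an injective, closed, densely defined operator $X$ from $H_A$ to $H_B$ whose graph is invariant under every $A_i\oplus B_i$.*
3. *$b_A=b_B$ if and only if the cores are unitarily equivalent. For faithful states, $b_A$ alone is a complete invariant.*
4. *If $\rho=\Omega\Omega^*$ and $A_i^*\Omega=\bar\omega_i\Omega$, then $b_A=\sum\bar\omega_iz_i$ and $a_A=\iota\hat\theta$. Here $\hat\theta$ is the function of [DG1], and $\iota:\Gamma\otimes\mathbb C^d\to\Gamma$ is the isometry $f\otimes\epsilon_j\mapsto fz_j$.*

Thus [DG1, Theorem 6.1] is the case $\deg b_A=\deg b_B=1$. If we mark an eigenvector of $\rho$ instead, we can describe exactly which functions occur.

**Theorem B.** *The map $(A,x)\mapsto\Theta_{A,x}$ induces a bijection between*

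- *unitary equivalence classes of pairs in which $A$ is ergodic, has an invariant state $\rho$, and $\rho x=\lambda x$ with $\lambda>0$;*
- *equivalence classes of inner rows $(b,a)$ in which $b$ is two-sided inner, $\deg b<\infty$, and $\mu_b$ is an extreme NC probability measure.*

*Under this bijection, $\lambda=1/\deg b$.*

Innerness in these theorems depends on the choice of marked vector.

**Theorem C.** *For every $d\ge2$ and $\varepsilon>0$ there is a pair $(A,x)$, with $A$ ergodic and having a faithful invariant state, such that $\mu_b$ is singular and $\|b\|_\Gamma^2\le4\varepsilon$. In particular, a singular NC Clark measure need not come from an inner function.*

Inner series have norm one. The last conclusion therefore does not depend on whether left or right multipliers are used.

**Proposition D.** *The class of $\Theta_A$ is coded by a sequence of complex numbers depending in a Borel way on $A$. In contrast, no Borel map from all ergodic tuples on $\ell^2(\mathbb Z)$ to a standard Borel space is a complete unitary invariant.*

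So the existence of an invariant state cannot simply be dropped from Theorem A.

## 2. The model of a pair

The construction in this section is known in substance. The row $\Theta_{A,x}$ is Popescu's characteristic function of $S$ with one column distinguished, and $A$ is a Clark perturbation of $S$; compare [P2, JMS, MSa]. We include the proofs.

Let $h_n=\sum_{|\alpha|=n}S_\alpha S_\alpha^*$. Then $h_0=1$, $h_1=Q$ and $h_{n+1}=QZ(h_n)Q$. Hence $h_n$ decreases strongly to an operator
$$h=QZ(h)Q .$$
Iterating $\|y\|^2=|\langle x,y\rangle|^2+\sum_i\|S_i^*y\|^2$ gives
$$J^*J=1-h,\qquad 1-\|b\|^2=\langle x,Z(h)x\rangle. \tag{1}$$
Call the pair *recurrent* if $h=0$. As in [GVWW], the $b_\alpha$ are first-return amplitudes to $x$.

The formal series $G(y)=\sum\langle x,A_\alpha^*y\rangle z^\alpha$ satisfies $G(y)=\langle x,y\rangle G(x)+\sum z_iG(S_i^*y)$. By iteration, $G(y)=(Jy)G(x)$. Thus $G(x)=1+\sum z_iG(A_i^*x)=1+bG(x)$, that is,
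$$(1-b)^{-1}=\sum_\alpha\langle x,A_\alpha^*x\rangle z^\alpha. \tag{2}$$

**Lemma 1.** *The map $(A,x)\mapsto\Theta_{A,x}$ induces a bijection from unitary equivalence classes of recurrent pairs onto equivalence classes of inner rows. The pair corresponding to $(b,a)$ is*
$$\mathcal K=\Big(\bigoplus_\alpha z^\alpha\mathcal W\Big)^{\perp},\qquad x=1,\qquad A_i^*f=L_i^*(f+f_\emptyset b). \tag{3}$$

*Proof.* Let $\mathcal K\ni1$ be a closed subspace invariant under all $L_i^*$, and put $\mathcal K^+=\mathbb C\oplus\bigoplus_i z_i\mathcal K$. Then
$$\mathcal K^\perp\ominus\bigoplus_i z_i\mathcal K^\perp=\mathcal K^+\ominus\mathcal K .$$
By the Wold decomposition [P1], the map $\mathcal K\mapsto\mathcal W=\mathcal K^+\ominus\mathcal K$ is therefore a bijection onto the wandering subspaces orthogonal to $1$. Its inverse is given in (3).

Suppose $h=0$. Then $J$ is an isometry, $Jx=1$, and $L_i^*J=JS_i^*$. Put $\mathcal K=JH$. The map $\Psi$ is a unitary from $H^d$ onto $\mathcal K^+\ominus\mathbb C$. Since $\Psi A^*Q=JQ$, it maps $A^*QH$ onto $\mathcal K\ominus\mathbb C$. It therefore maps the orthogonal complement $\mathbb CA^*x\oplus\ker A$ onto $\mathcal W$. So $(b,a)$ is an inner row. Moreover,
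$$JA_i^*y=JS_i^*y+\langle x,y\rangle JA_i^*x=L_i^*\big(Jy+(Jy)_\emptyset\, b\big).$$
Thus $J$ carries $(A,x)$ to the pair (3), which depends only on the class of $(b,a)$.

Conversely, let an inner row be given. The map $f\mapsto f-f_\emptyset+f_\emptyset b$ is an isometry of $\mathcal K$ into $\bigoplus z_i\mathcal K$, and its range has orthogonal complement $a\mathcal E$ there. So (3) defines a tuple. For this tuple $S_i^*=L_i^*|_{\mathcal K}$. Hence $h=0$, $J$ is the inclusion, $\Psi A^*1=b$, and $\Psi(\ker A)=a\mathcal E$. ∎

## 3. Invariant states

Let $A$ be ergodic with an invariant state $\rho$ of support $F$. Since $A_i^*\rho A_i\le\rho$, the space $F$ is invariant under all $A_i^*$. So the core $C$ is a tuple.

Every weak* cluster point of the Cesàro means of $Z^n(Y)$ is fixed by $Z$, and is therefore a scalar. Pairing with $\rho$ identifies the scalar, so
$$\frac1n\sum_{k<n}Z^k(Y)\to\operatorname{tr}(\rho Y)\,1\quad\text{weak*}. \tag{4}$$
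Consequently every invariant trace-class operator is a multiple of $\rho$. In particular, $\rho$ is the only invariant state of $A$, and also of $C$. Taking matrix entries in a second tensor factor $E$ gives:

(∗) For the tuple $A\otimes1_E$, the fixed points are the operators $1\otimes Y_0$, and the invariant trace-class operators are the operators $\rho\otimes\tau$ with $\tau$ trace class.

**Lemma 2.** *Let $T$ be any row contraction, with associated map $Z_T$, and let $N$ be the projection onto a $T$-invariant subspace. Then $Z_T^n(N)$ decreases to a fixed point $Y$ with $0\le Y\le N$. The operators $N$ and $Y$ agree on the support of every invariant state $\sigma$ of $T$.*

*Proof.* We have $Z_T(N)=NZ_T(N)N\le N$, which gives the first claim. The second follows from $N-Y\ge0$ and $\operatorname{tr}\sigma(N-Y)=0$. ∎

**Lemma 3.** *Let $A$ be ergodic with invariant state $\rho$. Suppose $x\in F\otimes E$ is annihilated by no nonzero operator $1\otimes Y_0$. Then the vectors $(A_\alpha^*\otimes1)x$ have closed span $F\otimes E$. In particular, the core has no nontrivial closed invariant subspace.*

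*Proof.* Let $N$ project onto the orthogonal complement of these vectors. By (∗), the operator $Y$ of Lemma 2 has the form $1\otimes Y_0$. Since $0\le Y\le N$, it annihilates $x$, so $Y=0$. Apply Lemma 2 with $\sigma=\rho\otimes\tau$ and $\tau$ faithful. It shows that $N$ vanishes on $F\otimes E$. For the last claim, take $E=\mathbb C$. ∎

The next lemma is the source of innerness. It does not assume ergodicity.

**Lemma 4.** *Let $(A,x)$ be a pair. Suppose that $\sigma_nx\to x$ for some self-adjoint invariant trace-class operators $\sigma_n$. Then $Z(h)=h$ and $b$ is inner.*

*Proof.* Since $h=QZ(h)Q$, we have
$$Z(h)-h=xv^*+vx^*,\qquad v=Z(h)x-\tfrac12\langle x,Z(h)x\rangle x .$$
Invariance gives
$$0=\operatorname{tr}\sigma_n\big(Z(h)-h\big)=2\operatorname{Re}\langle v,\sigma_nx\rangle\longrightarrow2\operatorname{Re}\langle v,x\rangle=\langle x,Z(h)x\rangle .$$
As $Z(h)\ge0$, it follows that $Z(h)x=0$. So $v=0$ and $Z(h)=h$.

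Now $\ker h$ contains $x$ and is invariant under all $A_i^*$. Compressing $A$ to $\ker h$ gives a recurrent pair with the same $b$. By Lemma 1, $b$ is inner. ∎

The trace formula in the next lemma is the quantum Kac lemma, due in finite dimensions to Sinkovicz, Kiss and Asbóth [SKA]. We also need a converse.

**Lemma 5.** *For a recurrent pair the following are equivalent:*

- *(i) there is a positive invariant trace-class operator $\sigma$ with $\sigma x=x$;*
- *(ii) $b$ is two-sided inner and $\deg b<\infty$.*

*In this case $\operatorname{tr}\sigma=\deg b$.*

*Proof.* Put $\xi_\emptyset=x$, $\eta_{\alpha i}=A_i^*\xi_\alpha$ and $\xi_{\alpha i}=Q\eta_{\alpha i}$. By induction, $J\eta_\alpha=L_\alpha^*b$ for $\alpha\ne\emptyset$. For such $\alpha$ we get
$$\eta_\alpha=\xi_\alpha+b_\alpha x,\qquad J\xi_\alpha=\sum_{\gamma\ne\emptyset}b_{\alpha\gamma}z^\gamma .$$
Hence $\sum_{|\alpha|=n}\|\xi_\alpha\|^2=\sum_{|\beta|>n}|b_\beta|^2$. This also holds for $n=0$, since $\|b\|=1$. Summing over $n$ gives $\sum_\alpha\|\xi_\alpha\|^2=\deg b$.

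Suppose this sum is finite. Put $\sigma_0=\sum_\alpha\xi_\alpha\xi_\alpha^*$ and $v=\sum_{\alpha\neq\emptyset}\bar b_\alpha\xi_\alpha$. Then $\sigma_0x=x$, $v\perp x$, and
$$Z_*\sigma_0=\sum_{\alpha\ne\emptyset}\eta_\alpha\eta_\alpha^*=\sigma_0+vx^*+xv^* .$$
For $\gamma\ne\emptyset$ we have $(Jv)_\gamma=\sum_\alpha\bar b_\alpha b_{\alpha\gamma}=\langle bz^\gamma,b\rangle$. So $\sigma_0$ is invariant exactly when $v=0$, that is, exactly when $b$ is two-sided inner. This proves (ii)⇒(i).

Now assume (i), and put $\Phi(\tau)=QZ_*(\tau)Q$. Then $\sigma=xx^*+\Phi(\sigma)$, so
$$\sigma=\sum_{|\alpha|<n}\xi_\alpha\xi_\alpha^*+\Phi^n(\sigma).$$
The last term is positive, and its trace is $\operatorname{tr}(\sigma Z(h_n))\to0$. Hence $\sigma=\sigma_0$, and the previous paragraph gives (ii) and the trace formula. ∎

## 4. Proof of Theorem A

**Innerness.** The operators
$$\sigma_n=\rho\otimes\sum_{j\le n}\lambda_j^{-1}e_je_j^*$$
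are truncations of the modular operator of $\rho$. They are invariant for $A\otimes1$, and
$$\sigma_nx_\rho=\sum_{j\le n}\sqrt{\lambda_j}\,e_j\otimes e_j\to x_\rho .$$
By Lemma 4, $b_A$ is inner and $h$ is a fixed point. So far ergodicity has not been used.

By (∗), $h=1\otimes Y_0$. Since $hx_\rho=0$, we get $Y_0e_j=0$ for all $j$, so $h=0$. By Lemma 1, $\Theta_A$ is an inner row.

**Two-sided innerness.** We use the standard dual tuple; compare [BJKW]. Work on $F$. Since $C_i^*\rho C_i\le\rho$, Douglas's factorization lemma gives bounded operators $D_i$ with $C_i^*\rho^{1/2}=\rho^{1/2}D_i$. Then
$$\sum\rho^{1/2}D_iD_i^*\rho^{1/2}=\rho,\qquad \sum D_i^*\rho D_i=\sum\rho^{1/2}C_iC_i^*\rho^{1/2}=\rho .$$
So $D$ is a tuple with invariant state $\rho$. By the first paragraph, the series $b_D$ formed with this state is inner.

Let $\alpha^t$ be the reversed word. From $\rho^{1/2}D_\alpha=C_{\alpha^t}^*\rho^{1/2}$ we get
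$$\operatorname{tr}(\rho D_\alpha^*)=\overline{\operatorname{tr}(\rho A_{\alpha^t}^*)} .$$
The map $f\mapsto f^\dagger=\sum\overline{f_{\alpha^t}}z^\alpha$ reverses products of formal series and is antiunitary on $\Gamma$. By (2), $b_D=b_A^\dagger$. Hence the vectors $b_Az^\alpha$ are orthonormal.

**The degree.** If $\rho$ has finite rank, apply Lemma 5 with $\sigma=\rho\otimes\rho^{-1}$. This gives $\deg b_A=\sum\lambda_j^{-1}$.

Conversely, suppose $\deg b_A<\infty$. Lemma 5 and (∗) give a trace-class $\tau$ with $(\rho\otimes\tau)x_\rho=x_\rho$. Then $\tau e_j=\lambda_j^{-1}e_j$ for all $j$, which forces finite rank. In infinite rank, both sides of the formula are therefore infinite. This proves part 1.

**Part 2.** Uniqueness of the invariant state gives (ii)⇒(i), and (ii)⇒(iii) is clear.

Assume (i). By Lemma 1, a unitary intertwines $A_i\otimes1$ with $B_i\otimes1$ for all $i$, and hence also their adjoints. Take a nonzero matrix entry $U:H_A\to H_B$ of this unitary with respect to bases of the second factors. Then $UA_i=B_iU$ and $UA_i^*=B_i^*U$. So $U^*U$ and $UU^*$ are fixed points, hence scalars. This gives (ii).

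Assume (iii). Apply Lemma 2 to $A\oplus B$ and the projection $N$ onto the graph of $X$. The corner $Y_{11}$ of the resulting fixed point is a scalar $c$. For $0\ne y\in F$, the invariant state $\rho\oplus0$ gives
$$c\|y\|^2=\|N(y,0)\|^2 .$$
This is positive because $X$ is densely defined. Since $0\le Y\le N$, the graph contains $Y(y,0)=(cy,Y_{21}y)$ for every $y\in H_A$. So $X=Y_{21}/c$ is bounded and everywhere defined.

Now $XA_i=B_iX$ gives $\sum B_iXX^*B_i^*=XX^*$, so $XX^*$ is a scalar. As $X$ is injective, it is a nonzero multiple of a unitary. This gives (ii).

**Part 3.** By (2) and uniqueness of the invariant state of the core, the core determines $b_A$.

Conversely, the operators $f\mapsto L_i^*(f+f_\emptyset b_A)$ on $\Gamma$ depend only on $b_A$. By Lemmas 1 and 3, their restrictions to the cyclic subspace generated by $1$ are jointly unitarily equivalent to the $C_i^*\otimes1_F$. So if $b_A=b_B$, the two cores have unitarily equivalent multiples. Both cores are irreducible by Lemma 3. The matrix-entry argument above, with Schur's lemma, shows that they are unitarily equivalent.

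**Part 4.** Here $x=\Omega$, and $b_A=\sum z_iJ(\bar\omega_i\Omega)=\sum\bar\omega_iz_i$. Extend $\iota$ by the identity on $\mathbb C$, and use the notation of [DG1, §4]. For $y\perp\Omega$ we have
$$(Jy)_{\alpha j}=\langle S_\alpha S_j\Omega,y\rangle=\langle\ell_j,\mathring A_\alpha^*y\rangle .$$
So $J=\iota\hat C$, by [DG1, Lemma 4.1 and Proposition 4.2].

The dilation $\tilde V$ of $\omega$ satisfies $\iota\tilde V_i1=z_i+\omega_i(1-b_A)$, and it acts as $L_i\otimes1$ on the complement of $\mathbb C$. For $\mathbf y=(y_i)\in\ker A=\mathcal D_A$, we have $\hat\theta\mathbf y=\sum\tilde V_i\hat Cy_i$. Therefore
$$\iota\hat\theta\mathbf y=\Psi\mathbf y+\sum_i\omega_i\langle\Omega,y_i\rangle(1-b_A)=\Psi\mathbf y+\langle\Omega,A\mathbf y\rangle(1-b_A)=a_A\mathbf y .$$
This completes the proof. ∎

**Corollary.** *Let $d<\infty$, and let $A,B$ be as in Theorem A. The maps $Z_A$ and $Z_B$ are unitarily conjugate if and only if $\Theta_A$ and $\Theta_B$ are equivalent after a unitary linear change of the variables $z_i$.*

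*Proof.* Two Kraus $d$-tuples define the same map exactly when they differ by a scalar unitary $d\times d$ matrix. By the formulas for $J$ and $\Psi$, such a change acts on the class of $\Theta_A$ by the corresponding unitary substitution. Apply Theorem A(2). ∎

## 5. Proof of Theorem B

Let $V$ on $\hat H\supseteq H$ be the minimal isometric dilation of a tuple $A$. We use three standard facts ([P1] and [BJKW, Theorem 5.1]):

- $V_i^*|_H=A_i^*$;
- $\sum V_iV_i^*=1$;
- compression to $H$ is a bijection from the commutant $\{V_i,V_i^*\}'$ onto the fixed points of $Z$.

By (2), $\mu_b(\alpha)=\langle x,V_\alpha x\rangle$.

**Lemma 6.** *For a recurrent pair, $A$ is ergodic if and only if $\mu_b$ is extreme.*

*Proof.* For $y\in H$, iterate $y=\langle x,y\rangle x+\sum V_iS_i^*y$. After $n$ steps the remainder has squared norm $\langle y,h_ny\rangle\to0$. So the vectors $V_\alpha x$ have dense span in $\hat H$.

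Suppose that $A$ is ergodic and $\mu_b=t\mu_1+(1-t)\mu_2$ with $0<t<1$. Then there is a bounded operator $Y$ with
$$\langle\varphi,\varphi'\rangle_{\mu_1}=\langle\varphi(V)x,Y\varphi'(V)x\rangle .$$
It satisfies $V_i^*YV_j=\delta_{ij}Y$. Multiplying on the left by $V_i$ and summing gives $YV_j=V_jY$. As $Y$ is self-adjoint, it is a scalar, and so $\mu_1=\mu_b$.

Conversely, suppose that the commutant contains a projection $P\ne0,1$. Then $t=\|Px\|^2\in(0,1)$, and the normalizations of $Px$ and $(1-P)x$ give a convex decomposition of $\mu_b$. If $\mu_b$ were extreme, comparing forms would give $P=t1$, which is impossible. ∎

Now let $(A,x)$ be as in Theorem B. Lemma 4, with $\sigma_n=\rho/\lambda$, shows that $h$ is a fixed point, hence a scalar. Since $hx=0$, the pair is recurrent. Lemmas 5 and 6 give the stated properties of $b$, and $\deg b=1/\lambda$.

Conversely, an inner row with these properties comes from a unique class of recurrent pairs, by Lemma 1. The tuple is ergodic by Lemma 6. Lemma 5 gives an invariant state $\sigma/\deg b$ that has $x$ as an eigenvector with eigenvalue $1/\deg b$. ∎

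## 6. Proof of Theorem C

The mechanism is the quantum Zeno effect [MiS]. We build a sequence of two-level cells. In each cell the state slowly rotates into a level from which it is sent back to the origin. Repeatedly testing for $x$ freezes this rotation, and the state then escapes through all the cells.

It suffices to treat $d=2$, since further operators can be taken to be zero. Fix $\varepsilon<1/4$. The parameter $\tau>0$ below is taken sufficiently small. Implied constants may depend on $\varepsilon$, but not on $k$ or $\tau$.

For $k\ge1$ put
$$t_k=\tau k^{-8},\qquad p_k=1-t_k^3,\qquad q_k=1-t_k^2,\qquad \zeta_k=e^{\mathrm i/k}.$$
Let $H$ have an orthonormal basis consisting of $e_k,g_k,f_k,u_k$ for $k\ge1$, and one more vector $u_0=f_0$. On $E_k=\operatorname{span}(e_k,g_k)$ define
$$R_k=\begin{pmatrix}\cos t_k^2&-\sin t_k^2\\ \sin t_k^2&\cos t_k^2\end{pmatrix}\begin{pmatrix}p_k&0\\0&q_k\end{pmatrix},$$
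so that $\|R_k\|=p_k$. For $k\ge1$ and $j\ge0$ set
$$T_1|_{E_k}=\zeta_kR_k,\qquad T_1u_k=u_{k-1},\qquad T_1f_j=0,$$
$$T_2e_k=\sqrt{1-p_k^2}\,f_k,\qquad T_2g_k=\sqrt{1-q_k^2}\,u_k,\qquad T_2f_j=e_{j+1},\qquad T_2u_k=0 .$$
Then $T_1^*T_1+T_2^*T_2=1$, so $A_i=T_i^*$ defines a tuple. Put
$$x=c_0u_0+\sum_{k\ge1}c_kg_k,\qquad c_k=\frac{\varepsilon}{2k}\quad(k\ge1),$$
where $c_0>0$ is chosen so that $\|x\|=1$. Then $\|x-u_0\|\le\varepsilon$.

We shall twice use the Cauchy–Schwarz inequality in the form
$$(1-|s|^2)\sum_{m\ge0}|\gamma_m|^2\ \ge\ \Big|(1-|s|^2)\sum_{m\ge0}\gamma_ms^m\Big|^2\qquad(|s|<1). \tag{5}$$

**Step 1: a faithful invariant state.** Let $\pi_k=(1-p_k^2)\sum_m|\langle e_k,R_k^me_k\rangle|^2>0$. Telescoping $\|R_k^me_k\|^2$ and using (5) gives
$$1-\pi_k=(1-q_k^2)\sum_m|\langle g_k,R_k^me_k\rangle|^2\ge\big|(1-q_k^2)\langle g_k,(1-q_kR_k)^{-1}e_k\rangle\big|^2 .$$
Since
$$1-q_kR_k=t_k^2\begin{pmatrix}1&1\\-1&2\end{pmatrix}+O(t_k^3),$$
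the right side is $4/9+O(t_k)$. So $\pi_k\le2/3$ for all $k$.

Put $w_k=\pi_1\cdots\pi_{k-1}$, with $w_1=1$, and
$$\sigma_k=w_k\sum_{m\ge0}R_k^me_ke_k^*R_k^{*m},\qquad \sigma_k'=T_2\sigma_kT_2^*,\qquad \sigma''=\sum_{j\ge0}w_{j+1}u_ju_j^* .$$
The operator $\sigma_k$ has support $E_k$. The operator $\sigma_k'$ has support $\operatorname{span}(f_k,u_k)$, with diagonal entries $w_{k+1}$ and $w_k-w_{k+1}$. Hence
$$\begin{aligned}
Z_*\sigma_k&=\sigma_k-w_ke_ke_k^*+\sigma_k',\\
Z_*\sigma_k'&=w_{k+1}e_{k+1}e_{k+1}^*+(w_k-w_{k+1})u_{k-1}u_{k-1}^*,\\
Z_*\sigma''&=w_1e_1e_1^*+\sum_{j\ge0}w_{j+2}u_ju_j^* .
\end{aligned}$$
Also $\operatorname{tr}\sigma_k'\le\operatorname{tr}\sigma_k\le(2/3)^{k-1}t_k^{-3}$, which is summable. Adding the three identities shows that $\sigma''+\sum_k(\sigma_k+\sigma_k')$ is invariant. It is trace class and faithful. Normalize it to a state $\rho$.

**Step 2: ergodicity.** If $Z(Y)=Y$, then
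$$\sum_i[Y,T_i]^*[Y,T_i]=Z(Y^*Y)-Y^*Y .$$
The right side has expectation zero in the faithful state $\rho$. So $Y$ commutes with $T_1$ and $T_2$, and it preserves $\ker T_1\cap\operatorname{ran}T_1=\mathbb Cu_0$. Since $u_0$ is cyclic for $T_1,T_2$, the operator $Y$ is a scalar.

**Step 3: singularity.** Let $\mathcal G\subseteq\Gamma\oplus\hat H$ be the closure of $\{(\varphi,\varphi(V)x):\varphi\text{ a polynomial}\}$, and let $N$ be its projection. Apply Lemma 2 to $L\oplus V$ and the invariant state $0\oplus\rho$, whose support contains $(0,x)$. Since $Z_L^n(1)\to0$ strongly, we have $Y\le0\oplus1$. Therefore
$$N(0,x)=Y(0,x)\in0\oplus\hat H .$$
So $(1-N)(0,x)=(0,y)$ for some $y$. This vector is orthogonal to $(1,x)\in\mathcal G$, which gives $\|y\|^2=\langle x,y\rangle=0$. Thus $(0,x)\in\mathcal G$.

Choose polynomials $\varphi_n\to0$ in $\Gamma$ with $\varphi_n(V)x\to x$. For every polynomial $\varphi$, the sequence $\varphi(1-\varphi_n)$ tends to $\varphi$ in $\Gamma$ and to $0$ in the $\mu_b$-seminorm. Closable positive forms are lower semicontinuous, so any such form dominated by that of $\mu_b$ vanishes. Hence $\mu_b$ is singular.

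**Step 4: passage through one cell.** Fix $k$, and put $\psi_m=(QT_1)^me_k$. All $\psi_m$ are orthogonal to $x$. We claim that
$$(1-p_k^2)\sum_m|\langle e_k,\psi_m\rangle|^2\ge1-\delta_k,\qquad\text{with }0\le\delta_k=O(\tau k^{-4}). \tag{6}$$

Put $s=p_k\bar\zeta_k$ and $y=\sum_m s^m\psi_m$. Then $y\perp x$, and $(1-sT_1)y=e_k-\kappa x$ for a scalar $\kappa$. Write
$$y_e=\langle e_k,y\rangle,\quad y_g=\langle g_k,y\rangle,\quad M=1-p_kR_k,\quad x'=x-c_kg_k,\quad \chi=\langle x',(1-sT_1)^{-1}x'\rangle .$$
Since $E_k$ reduces $T_1$, these two conditions on $y$ give
$$M_{11}y_e+M_{12}y_g=1,\qquad M_{21}y_e+M_{22}y_g=-\kappa c_k,\qquad c_ky_g=\kappa\chi. \tag{7}$$

To bound $\chi$, let $j\ne k$ and $l=\min(j,k)$. Then
$$|\zeta_j-\zeta_k|\ge\frac1{4l^2},\qquad \|1-p_kR_j\|\le3t_l^2\le\frac1{8l^2}.$$
So $\|(1-s\zeta_jR_j)^{-1}\|\le8l^2\le 8k^2$. Together with $T_1u_0=0$, this gives $|\chi|\le8k^2$.

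We have $M_{11}=2t_k^3+O(t_k^4)$, and the other entries of $M$ are $O(t_k^2)$. The last two equations in (7) give
$$(c_k^2+\chi M_{22})\,y_g=-\chi M_{21}\,y_e .$$
For small $\tau$ we have $|\chi M_{22}|\le c_k^2/2$, so $y_g=O(k^4t_k^2)\,y_e$. The first equation in (7) becomes $\big(2t_k^3+O(k^4t_k^4)\big)y_e=1$. Hence
$$(1-p_k^2)\,y_e=1+O(k^4t_k).$$
Now (5) proves (6).

**Step 5: escape.** Define seminorms $|y|_n=\langle y,h_ny\rangle^{1/2}$. They decrease in $n$, and $|y|_0=\|y\|$. For $y\perp x$,
$$|y|_{n+1}^2=|T_1y|_n^2+|T_2y|_n^2\ge|QT_1y|_{n+1}^2+|T_2y|_n^2 .$$
Iterating gives
$$|e_k|_{n+1}^2\ge\sum_m|T_2\psi_m|_n^2. \tag{8}$$

Write $T_2\psi_m=\beta_mf_k+r_m$ with $r_m\perp f_k$. By (6), $\sum|\beta_m|^2\ge1-\delta_k$. By (8) with $n=0$, it follows that $\sum\|r_m\|^2\le\delta_k$. Minkowski's inequality in (8) now gives
$$|e_k|_{n+1}\ge\sqrt{1-\delta_k}\,|f_k|_n-\sqrt{\delta_k}\ge|f_k|_n-2\sqrt{\delta_k}.$$
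Also $|f_k|_{n+1}=|e_{k+1}|_n$ for $k\ge1$. Therefore, for every $n$,
$$|e_1|_{2n}\ge1-2\sum_k\sqrt{\delta_k}=1-O(\sqrt\tau)\ge1-\varepsilon .$$
Finally, $\|T_2x-e_1\|\le\|x-u_0\|\le\varepsilon$. By (1),
$$1-\|b\|^2\ge\lim_n|T_2x|_n^2\ge(1-2\varepsilon)^2 .$$
So $\|b\|^2\le4\varepsilon$. ∎

## 7. Proof of Proposition D

Give the tuples on a fixed Hilbert space the Borel structure of the weak operator topology.

The class of $\Theta_A$ is equivalent to the data $b_A$ and $P_{\mathcal K}=JJ^*$. The matrix entries of $JJ^*$ are $\langle S_\alpha x_\rho,S_\beta x_\rho\rangle$. These entries and the coefficients of $b_A$ are polynomials in the numbers $\operatorname{tr}(\rho A_\alpha^*A_\beta)$, which are Borel functions of $A$ by (4). This proves the first assertion.

The second assertion is an instance of the phenomenon in Glimm's theorem [Gl], and we prove it directly. For $w\in\{\pm1\}^{\mathbb Z}$ define a tuple on $\ell^2(\mathbb Z)$ by
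$$(A_1^w)^*e_n=2^{-1/2}w_ne_{n+1},\qquad (A_2^w)^*e_n=2^{-1/2}e_{n-1},$$
with any further entries zero. Suppose that $Y$ is bounded and $Y=\sum_iA_i^wY(A_i^{w'})^*$. Then
$$Y_{mn}=\tfrac12\big(w_mw'_nY_{m+1,n+1}+Y_{m-1,n-1}\big).$$
So $m\mapsto|Y_{m,m+j}|$ is bounded and convex on $\mathbb Z$, and hence constant. If the constant is nonzero, equality holds in the triangle inequality. Then $Y_{m,m+j}$ is independent of $m$, and $w_m=w'_{m+j}$ for all $m$.

It follows that $A^w$ is ergodic for nonperiodic $w$. A unitary intertwiner satisfies the same equation, so $A^w\cong A^{w'}$ exactly when $w'$ is a translate of $w$.

A Borel complete invariant would thus give a shift-invariant Borel function of nonperiodic $w$ with countable fibres. By ergodicity of the Bernoulli shift, that function is almost everywhere constant, which is a contradiction. ∎
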